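\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bdl}{\boldsymbol\delta}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\x}{\bar x}
\newcommand{\y}{\bar y}
\newcommand{\z}{\bar z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\DIAM}{DIAM}

\begin{document}
\title{Counting cliques in diameter graphs}
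\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the $k$-vertex cliques in the diameter graph of $n$ points in $\R^d$. We prove the upper bounds conjectured by Frankl and Kupavskii, and we find the true exponent for all $d$ and $k$. It is $k$ for $k\le d/2$, it is $d-k$ for $d/2<k\le 2d/3$, and it is $d-k+1$ for $2d/3<k\le d+1$. Our bounds are tight up to a constant factor, except when $3k=2d\geq 12$, where we lose a factor $n^\epsilon$. Outside that case they also hold for the $r$-th largest distance.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Summary of results}
The \emph{diameter graph} of a finite set $P\subseteq\R^d$ joins two points when their distance is the diameter of $P$. For $2\le k\le d+1$, let $\DIAM(d,k,n)$ be the largest number of $k$-vertex cliques in such a graph with $|P|=n$. Put
\[
e(d,k):=\begin{cases}\min(k,d-k)&\text{if }3k\le 2d,\\ d-k+1&\text{if }3k>2d.\end{cases}
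\]
Call $(d,k)$ a \emph{boundary pair} if $3k=2d$ and $d\ge6$.

\begin{theorem}\label{t:main}
Let $2\le k\le d+1$.
\begin{enumerate}[(i)]
\item If $(d,k)$ is not a boundary pair, then $\DIAM(d,k,n)=\Theta_d(n^{e(d,k)})$.
\item If $(d,k)$ is a boundary pair, then $\DIAM(d,k,n)$ is $\Omega_d(n^{e(d,k)})$, and is $O_{d,\epsilon}(n^{e(d,k)+\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:large}
Let $2\le k\le d+1$ and $r\geq1$. Among $n$ points of $\R^d$, the number of regular $k$-vertex simplices whose edge length is the $r$-th largest distance is $O_{d,r}(n^{d-k+1})$. If $(d,k)$ is not a boundary pair, it is $O_{d,r}(n^{e(d,k)})$.
\end{theorem}

\subsection{Background and motivation}
\subsubsection{Diameter graphs}
The case $k=2$ is classical. There are at most $n$ diameters in the plane \cite{HP}, and at most $2n-2$ in $\R^3$, as conjectured by V\'azsonyi and proved by Gr\"unbaum, Heppes and Straszewicz. For $d\geq4$ there can be quadratically many, and Swanepoel \cite{Sw} found the exact maximum for large $n$.

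At the other end, Schur, Perles, Martini and Kupitz \cite{SPMK} showed that there is at most one $(d+1)$-clique. Schur conjectured that there are at most $n$ cliques of size $d$. Kupavskii and Polyanskii \cite{KP} proved this, following work of Mori\'c and Pach \cite{MP2} and of Kupavskii \cite{Ku}. The latter paper also counts triangles in $\R^4$. The case $k=d+1$ of Theorem~\ref{t:large} is due to Mori\'c and Pach \cite{MP1}.

The intermediate values of $k$ were studied by Frankl and Kupavskii \cite{FK}. They proved $\DIAM(d,k,n)=O(n^{d/2+\epsilon})$, which is the best general bound that we know of, and $\DIAM(5,3,n)=\Theta(n^2)$. They conjectured \cite[Conjecture~2]{FK} that for $k\le d$
\[
\DIAM(d,k,n)=O_d(\min\{n^k,n^{d-k+1}\}),
\]
and that $\DIAM(d,k,n)=O_d(n^{k-1})$ when $d$ is odd and $k=(d+1)/2$.

Theorem~\ref{t:main} implies both assertions, with no loss of $\epsilon$. The conjectured bounds are described in \cite{FK} as sharp, but our theorem shows that in the range $(d+1)/2<k\le 2d/3$ their exponent is too large by $1$. For instance, $\DIAM(8,5,n)=\Theta(n^3)$ and $\DIAM(6,4,n)=n^{2+o(1)}$.

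\subsubsection{Pseudofinite methods}
Our strategy is taken from the work of Bays, Dobrowolski and Zou \cite{BDZ} on collinear triples on cubic surfaces, which builds on \cite{Hr,BB}. They replace a sequence of large configurations by one generic tuple in an ultrapower. They add parameters to put that tuple in \emph{weak general position}, so that the subvariety on which it concentrates becomes visible. The complete bipartite graphs which obstruct the usual incidence bounds are then located by geometric arguments, and cutting arguments handle what remains.

We follow the same plan, with the order on $\R$ taking the place of their algebraic geometry. Complete types suffice for most pairs $(d,k)$. Weak general position and cuttings are needed for the boundary pairs.

\subsection{Overview}
Put $c:=d-k+1$, the codimension of a clique. If there are many more than $n^e$ cliques, then some clique is not determined, up to finitely many choices, by any $e$ of its vertices. It can therefore be moved through an infinite family of cliques while any $e$ prescribed vertices stay fixed.

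Each moving vertex has a tangent direction. This is an infinitary form of the familiar fact that a large set contains a nearly flat angle (see \cite{EF}). The diameter condition makes the tangents normal to the clique, and makes the tangents of separately moving vertices orthogonal. This already gives the exponent $c$.

To improve on $c$ we examine the case in which the tangents fill the normal space. We show that the vertices must then move in pairs, apart from one exception. The reason is that a vertex moving alone bends towards the opposite facet, and two vertices cannot both do this without increasing the diameter. Counting vertices gives $k\geq 2c-1$, unless $k=2c-2$ and one particular configuration built on $K_4$ occurs.

We cannot exclude that configuration, but we can count the cliques which exhibit it. For this we use the cutting scheme of Agarwal and Sharir \cite{AS}, with the cuttings for intersections of balls from \cite{FK}. Weak general position ensures that the geometry survives each cut.

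\subsection{Outline of the paper}
\S\ref{s:prelim} sets up the pseudofinite formalism. \S\ref{s:motions} introduces motions and their tangents. \S\ref{s:critical} classifies the families of motions which fill the normal space, and \S\ref{s:boundary} treats the boundary pairs. In \S\ref{s:concl} we give the constructions and deduce Theorems~\ref{t:main} and~\ref{t:large}. Appendix~\ref{s:cut} contains the cutting lemma.

\section{Preliminaries}\label{s:prelim}
\subsection{Non-standard setup}
We work in a non-principal ultrapower, indexed by $\mathbb N$, of the ordered field $\R$ together with the hereditarily finite sets over $\R$. Let $\K$ be its field. The ultrapower is $\aleph_1$-saturated. Internal finite sets, flats and simplices are coded by its elements, so they can serve as parameters.

We fix an internal finite set $P\subseteq\K^d$ of infinite cardinality $\xi$, and name $P$ by a constant. All parameter sets $C$ are countable. If $z$ and $z'$ have the same type over $C$, then for any $p$ there is $p'$ with $\tp(zp'/C)=\tp(z'p/C)$. We refer to replacing $p$ by $p'$ as \emph{conjugating}.

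We write $\st$ for the standard part. For positive $a,b\in\K$, we write $a\ll b$ if $a/b$ is infinitesimal, and $a=O(b)$ if $a/b$ is bounded by a real number. The \emph{direction} of a non-zero vector $w$ is $\st(w/|w|)\in\R^d$.

\subsection{Coarse pseudofinite dimension}
For internal $X$ let $\bdl(X):=\st\log_\xi|X|$. For a countable intersection of internal sets, take the infimum over its finite subintersections. Let $\bdl(z/C)$ be the dimension of the set of realisations of $\tp(z/C)$. Cardinality is definable in our structure, so $\bdl$ is continuous in the sense of \cite[\S2]{BB}. We use the following properties freely.

\begin{fact}[{\cite[\S2]{BB}, \cite[\S2]{BDZ}}]\label{f:delta}
For tuples of finite dimension:
\begin{enumerate}[(i)]
\item $\bdl(yz/C)=\bdl(y/Cz)+\bdl(z/C)$, and $\bdl(z/C)=0$ if $z\in\acl(C)$.
\item $\bdl(z/C)$ is non-increasing in $C$, and $\bdl(z/\bigcup_n C_n)=\lim_n\bdl(z/C_n)$ for an increasing chain $(C_n)$.
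\item A non-empty intersection $X$ of $C$-definable sets contains some $z$ with $\bdl(z/C)=\bdl(X)$. It also contains an internal set of dimension $\bdl(X)$.
\end{enumerate}
\end{fact}

\subsection{Weak general position}
The next lemma restricts to flats two facts from \cite[\S2]{BDZ}: weak general position can be achieved by adding parameters, and it comes with a uniform gap.

\begin{lemma}\label{l:wgp}
Suppose $\bdl(z/C)<\infty$, and let $x\in\K^D$ be definable from $z$. There are a flat $H\ni x$ and a real $\eta>0$ such that $\bdl(z/CH)=\bdl(z/C)$, and
\[\bdl(x/CF)\le\bdl(x/C)-\eta\]
for every flat $F\ni x$ with $\dim F<\dim H$.
\end{lemma}
\begin{proof}
Take $H\ni x$ of least dimension with $\bdl(x/CH)=\bdl(x/C)$. By Fact~\ref{f:delta}(iii), after conjugating $H$ over $Cx$ we have $\bdl(z/CxH)=\bdl(z/Cx)$. The first assertion follows by additivity.

Suppose no $\eta$ works. Let $X_1\supseteq X_2\supseteq\cdots$ be $C$-definable sets whose intersection is the set of realisations of $\tp(x/C)$. For each $n$, some flat $F$ with $\dim F<\dim H$ satisfies $|X_n\cap F|\ge\xi^{\bdl(x/C)-1/n}$. By saturation, one $F$ does so for all $n$. Then $F$ contains a realisation $x'$ with $\bdl(x'/CF)=\bdl(x/C)$. Conjugating $F$ contradicts the choice of $H$.
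\end{proof}

\section{Motions of a clique}\label{s:motions}
From now until \S\ref{s:concl}, the set $P$ has diameter $1$. A \emph{clique} is a tuple in $P^k$ with all pairwise distances equal to $1$. Fix a clique $\x=(x_1,\dots,x_k)$. For $W\subseteq[k]$, write $x_W$ for the subtuple indexed by $W$ and $x_{-W}$ for the complementary subtuple.

The vectors $\st(x_v-x_j)$ are the edges of a real regular simplex. Let $L\subseteq\R^d$ be their span, and let $N:=L^\perp$. Thus $\dim N=c:=d-k+1$.

\begin{definition}
A \textbf{motion} over $C$ is a non-constant $C$-indiscernible sequence of cliques $(\x^t)_{t\in\Q}$ with $\x^0=\x$. Its \textbf{support} is the set $S$ of those $j$ for which $(x_j^t)_t$ is non-constant. We put $\Delta_j^t:=x_j^t-x_j$, which is non-zero when $j\in S$ and $t\neq0$.
\end{definition}

We usually name a motion by its support, and use that name as a superscript when several motions are present. Call $S\subseteq[k]$ \textbf{large} over $C$ if $\bdl(\x/Cx_{-S})>0$.

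\begin{lemma}\label{l:exist}
\mbox{}
\begin{enumerate}[(i)]
\item If $\x\notin\acl(Cx_W)$, then some motion over $C$ has support disjoint from $W$.
\item Every minimal large set over $C$ is the support of a motion over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The type $\tp(\x/Cx_W)$ has infinitely many realisations. By Ramsey's theorem and saturation, it contains a non-constant $Cx_W$-indiscernible sequence indexed by $\Q$. Conjugate so that its $0$-th term is $\x$.

(ii) Let $S$ be a minimal large set. By minimality and additivity, $\bdl(x_v/Cx_{-S})>0$ for every $v\in S$. So Fact~\ref{f:delta}(iii) gives infinitely many realisations of $\tp(\x/Cx_{-S})$, any two of which differ in every coordinate in $S$. Now argue as in (i).
\end{proof}

In this section and the next, we use the diameter condition only in the following form. If $\y$ and $\z$ are terms of the motions under discussion, with indices in $\{0,\pm1,\pm2\}$, then
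\begin{equation}\label{e:star}\tag{$*$}
|y_j-z_l|\le1\quad\text{for }j\ne l.
\end{equation}
It gives the four-point inequality
\begin{equation}\label{e:four}
-2\ip{y_j-z_j}{y_l-z_l}=(1-|y_j-z_l|^2)+(1-|z_j-y_l|^2)\ge0.
\end{equation}
We also record that, for $v\ne j$,
\begin{equation}\label{e:def}
2\ip{\Delta_j^t}{x_v-x_j}=|\Delta_j^t|^2+(1-|x_j^t-x_v|^2).
\end{equation}

\subsection{Tangents and curvature}
Let $S$ be a motion and $j\in S$. By indiscernibility, the direction of $x_j^{t'}-x_j^t$ is the same for all $t<t'$. We call it the \textbf{tangent} $\nu_j$. So $\Delta_j^t$ has direction $\nu_j$ for $t>0$, and direction $-\nu_j$ for $t<0$. Put
\[
\lambda_j(t):=|\Delta_j^t|+|\Delta_j^{-t}|,\qquad
w_j:=\frac{\Delta_j^1}{|\Delta_j^1|}+\frac{\Delta_j^{-1}}{|\Delta_j^{-1}|}.
\]
By \eqref{e:def}, for $v\neq j$ we have
\begin{equation}\label{e:curv}
2\ip{w_j}{x_v-x_j}=\lambda_j(1)+\sum_{t=\pm1}\frac{1-|x_j^t-x_v|^2}{|\Delta_j^t|}>0.
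\end{equation}
In particular $w_j\ne0$. We call the direction of $w_j$ the \textbf{curvature direction} $\mu_j$.

\begin{lemma}\label{l:one}
Let $S$ be a motion and $j\in S$.
\begin{enumerate}[(i)]
\item $\nu_j\in N$ and $\mu_j\perp\nu_j$.
\item No three vertices of $S$ have parallel tangents.
\item $\lambda_j(1)\ll\lambda_j(2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{e:def} with $t=\pm1$, both $\nu_j$ and $-\nu_j$ have non-negative inner product with each $\st(x_v-x_j)$. So $\nu_j\in N$. The sum of two unit vectors is orthogonal to their difference, which gives $\mu_j\perp\nu_j$.

(ii) Applying \eqref{e:four} to $\x^1$ and $\x$ gives $\ip{\nu_j}{\nu_l}\le0$ for distinct $j,l\in S$.

(iii) Divide $[-2,2]$ into $m\geq3$ equal intervals. The increments of $x_j^t$ over these intervals all have direction $\nu_j$, so their lengths sum to at most $2|x_j^2-x_j^{-2}|$. Hence the increment over some interior interval has length at most $2|x_j^2-x_j^{-2}|/(m-2)$. By indiscernibility, the same bound holds for the increment over $[-1,1]$. Now $m$ is arbitrary, and $\lambda_j(t)$ is within a factor $2$ of $|x_j^t-x_j^{-t}|$.
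\end{proof}

\begin{lemma}\label{l:two}
Let $S$ and $T$ be motions, with $j\in S\setminus T$ and $i\in T\setminus S$.
\begin{enumerate}[(i)]
\item $\nu_j^S\perp\nu_i^T$, $\ \mu_j^S\perp\nu_i^T$, and $\ip{\mu_j^S}{\mu_i^T}\ge0$.
\item If $l\in S\cap T$, then $\nu_j^S\perp\nu_l^T$ or $\nu_l^S\perp\nu_i^T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{e:four}, $\ip{\Delta_j^{S,t}}{\Delta_i^{T,t'}}\ge0$ for all $t,t'\in\{\pm1\}$. Take positive combinations and pass to directions.

(ii) Suppose $\nu_j^S\not\perp\nu_l^T$. For each $t'\in\{\pm2\}$, choose $t\in\{\pm1\}$ so that the directions of $\Delta_j^{S,t}$ and $\Delta_l^{T,t'}$ have negative inner product. By \eqref{e:four},
\[
-\ip{\Delta_j^{S,t}}{\Delta_l^{T,t'}}\le-\ip{\Delta_j^{S,t}}{\Delta_l^{S,t}}\le|\Delta_j^{S,t}|\,|\Delta_l^{S,t}|.
\]
Hence $\lambda_l^T(2)=O(\lambda_l^S(1))$. If also $\nu_l^S\not\perp\nu_i^T$, then symmetrically $\lambda_l^S(2)=O(\lambda_l^T(1))$. These two estimates together contradict Lemma~\ref{l:one}(iii).
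\end{proof}

By a \emph{family} we mean a set of motions with distinct supports. A \emph{transversal} of a family $\calS$ is a subset of $[k]$ meeting every support, and $\tau(\calS)$ is the least size of a transversal.

\begin{proposition}\label{p:tau}
Every family $\calS$ has $\tau(\calS)\le c$.
\end{proposition}
\begin{proof}
Let $J$ be a minimal transversal. For each $j\in J$ there is $S_j\in\calS$ with $S_j\cap J=\{j\}$. By Lemmas~\ref{l:one}(i) and~\ref{l:two}(i), the vectors $\nu_j^{S_j}$ form an orthonormal system in $N$.
\end{proof}

\section{Critical families}\label{s:critical}
Assume $c\ge1$. A family $\calS$ is \textbf{critical} if $\tau(\calS)=c$ and every proper subfamily has a smaller transversal. Every family with $\tau=c$ contains a critical one. In a critical family, no support contains another.

Fix a critical family $\calS$ and $S\in\calS$. The family $\calS\setminus\{S\}$ has a transversal $J$ of size $c-1$, which must be disjoint from $S$. For $i\in J$ and $j\in S$, the set $(J\setminus\{i\})\cup\{j\}$ misses some member $S_{ij}$ of $\calS$. This member is not $S$, so
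\[S_{ij}\cap J=\{i\},\qquad j\notin S_{ij}.\]
Let $u_{ij}$ be the tangent of $i$ in $S_{ij}$. Lemma~\ref{l:two}(i) gives
\begin{equation}\label{e:frame}
u_{ij}\perp u_{i'l}\ \text{ for } i\ne i' \text{ and } j,l\in S,\qquad u_{ij}\perp\nu_j^S,\qquad u_{ij}\perp\mu_j^S.
\end{equation}
So for each $j\in S$, the vectors $\nu_j^S$ and $(u_{ij})_{i\in J}$ form an orthonormal basis of $N$. All of them are orthogonal to $\mu_j^S$, and therefore
\begin{equation}\label{e:muL}
\mu_j^S\in L.
\end{equation}

\subsection{Straight and skew motions}
Call a motion \textbf{straight} if its tangents are all parallel, and \textbf{skew} otherwise. By Lemma~\ref{l:one}(ii), a straight motion has at most two vertices.

\begin{lemma}\label{l:skew}
If $S\in\calS$ is skew, then $S=\{j,l\}$ with $\nu_j^S\perp\nu_l^S$. Moreover, for some $i$, both $\{i,j\}$ and $\{i,l\}$ are straight members of $\calS$.
\end{lemma}
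\begin{proof}
Take $j,l\in S$ with non-parallel tangents. There is $i\in J$ with $\nu_l^S\not\perp u_{ij}$. Put $B:=S_{ij}$ and $B':=S_{il}$. By Lemma~\ref{l:two}(i), $l\in B$.

Since $u_{il}\perp\nu_l^S$, the vectors $u_{ij}$ and $u_{il}$ span a plane $\Pi$. By \eqref{e:frame}, $\Pi$ is the orthogonal complement in $N$ of $\{u_{i'j}:i'\ne i\}$, and also that of $\{u_{i'l}:i'\ne i\}$. So $(\nu_j^S,u_{ij})$ and $(\nu_l^S,u_{il})$ are both orthonormal bases of $\Pi$. It follows that $\nu_j^S\not\perp u_{il}$, and hence $j\in B'$.

For $i'\in J\setminus\{i\}$ we have $l\in B\setminus S_{i'l}$ and $i'\in S_{i'l}\setminus B$. So $\nu_l^B\perp u_{i'l}$, which shows that $\nu_l^B\in\Pi$. Apply Lemma~\ref{l:two}(ii) to $S$ and $B$ at their common vertex $l$. Since $\nu_l^S\not\perp u_{ij}=\nu_i^B$, we get $\nu_l^B\perp\nu_j^S$. Thus $\nu_l^B\parallel u_{ij}$. Symmetrically, $\nu_j^{B'}\parallel u_{il}$.

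Finally, $l\in B\setminus B'$ and $j\in B'\setminus B$, so $\nu_l^B\perp\nu_j^{B'}$. Hence $u_{ij}\perp u_{il}$, which gives
\[u_{il}\parallel\nu_j^S,\qquad \nu_j^S\perp\nu_l^S.\]

Suppose that another vertex $l'\in S$ also has a tangent not parallel to $\nu_j^S$. The same argument gives $i'\in J$ with $u_{i'l'}\parallel\nu_j^S\parallel u_{il}$. By \eqref{e:frame}, $i'=i$. Then $i$, $l$ and $l'$ have parallel tangents in $B$, contradicting Lemma~\ref{l:one}(ii).

The tangent of a third vertex of $S$ could not be parallel to both $\nu_j^S$ and $\nu_l^S$. So, by symmetry, $S=\{j,l\}$.

We have now shown that every skew member of $\calS$ consists of two vertices with orthogonal tangents. Each of $B$ and $B'$ contains two vertices with parallel tangents. So they are straight, and they equal $\{i,l\}$ and $\{i,j\}$ respectively.
\end{proof}

\subsection{Solitary vertices}
Let $a_j\in L$ be the unit vector pointing from the $j$-th vertex of the regular simplex along its altitude. It is the only unit vector $a\in L$ for which $\ip{a}{\st(x_v-x_j)}$ is non-negative and independent of $v\ne j$. For $i\neq j$ we have $\ip{a_i}{a_j}=-1/(k-1)<0$.

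Call $j$ \textbf{solitary} in a motion $S$ if $j\in S$ and $\mu_j^S=a_j$. Lemma~\ref{l:two}(i) yields the following, for any two motions $S$ and $T$:
\begin{equation}\label{e:conflict}
\text{if $j$ is solitary in $S$ and $i$ is solitary in $T$, then $j\in T$ or $i\in S$.}
\end{equation}

\begin{lemma}\label{l:solitary}
Let $S\in\calS$.
\begin{enumerate}[(i)]
\item If $j\in S$ and $\ip{\mu_j}{\st(x_v-x_j)}$ is independent of $v\ne j$, then $j$ is solitary.
\item If $S$ is a singleton or is skew, then it has a solitary vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{e:curv} and \eqref{e:muL}.

For (ii), note that the sum in \eqref{e:curv} vanishes when $v\notin S$. This settles the case $S=\{j\}$. Now let $S=\{j,l\}$ be skew, labelled so that $\lambda_j(1)\ge\lambda_l(1)$. By \eqref{e:four} and Lemma~\ref{l:skew}, for $t=\pm1$,
\[
0\le 1-|x_j^t-x_l|^2\le-2\ip{\Delta_j^t}{\Delta_l^t},
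\]
and the right side is an infinitesimal multiple of $|\Delta_j^t||\Delta_l^t|$. So for $v=l$, the sum in \eqref{e:curv} is an infinitesimal multiple of $\lambda_j(1)$. Also \eqref{e:curv} shows that $\lambda_j(1)\le2|w_j|$. Dividing \eqref{e:curv} by $|w_j|$ and taking standard parts, we see that (i) applies.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{t:class}
Suppose $k\le2c-2$, and let $\calS$ be a critical family. Then $c\ge3$ and $k=2c-2$. The supports in $\calS$ are the six pairs in some $4$-element set $Q\subseteq[k]$, together with a perfect matching of $[k]\setminus Q$. Exactly three members of $\calS$ are skew, and they form a triangle in $Q$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:skew}, the supports form a graph, in which we regard singletons as isolated loops. No support contains another, so by Lemma~\ref{l:two}(i) distinct straight members have orthogonal tangents. Hence there are at most $c$ straight members.

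Consider a connected component with $h$ straight members. If it is a loop, then $h=1$ and its transversal number is $1$. Otherwise, by Lemma~\ref{l:skew}, its straight edges connect it. So it has at most $h+1$ vertices, and its transversal number is at most $h$.

The transversal numbers of the components sum to $c$, so equality holds throughout. Thus $\sum h=c$, and each component other than a loop is a complete graph on $h+1$ vertices whose straight edges form a spanning tree. The ends of any skew edge have a common neighbour in that tree, so the tree is a star.

By Lemma~\ref{l:solitary}(ii) and \eqref{e:conflict}, no two members which are loops or skew edges can be disjoint. So $h\le3$ in every component, and all components but at most one are single straight edges. A single straight edge has $2h$ vertices. A loop has $2h-1$ vertices, and so does a component with $h=2$. A component with $h=3$ has $2h-2$ vertices. Since $k\le2c-2$, a component with $h=3$ must occur, and the components must cover $[k]$.
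\end{proof}

\section{The boundary case}\label{s:boundary}
In this section $c\geq3$ and $k=2c-2$; these are exactly the boundary pairs. For $x\in\K^d$ put $\hat x:=(x,|x|^2)\in\K^{d+1}$. For $y\in\K^d$, let $h(y)\subseteq\K^{d+1}$ be the hyperplane
\[\{(x,s):s-2\ip xy+|y|^2=1\}.\]
So $\hat x\in h(y)$ if and only if $|x-y|=1$.

\begin{theorem}\label{t:boundary}
Every clique $\x$ satisfies $\bdl(\x)\le c-1$.
\end{theorem}
\begin{proof}
Suppose not. Then the complement of any $c-1$ vertices is large. By Lemma~\ref{l:exist}(ii) and Proposition~\ref{p:tau}, there is a critical family $\calS_0$ whose supports are minimal large sets. Let $Q$ be as in Theorem~\ref{t:class}, and let $M$ be the matching on $[k]\setminus Q$. Thus $|M|=c-3$.

\medskip\noindent\textbf{Step 1: choice of the base.}
For a parameter set $C$, put
\[
\Psi(C):=\bdl(\x/C)-2\max_{j\in Q}\bdl(x_j/C)-\sum_{S\in M}\max_{v\in S}\bdl(x_v/C).
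\]
Then $\Psi(\emptyset)>0$. Call $C$ \emph{admissible} if $\Psi(C)\ge\Psi(\emptyset)$ and $\bdl(\x/Cx_Q)=\bdl(\x/x_Q)$. By Fact~\ref{f:delta}(ii), admissibility is preserved under unions of countable chains.

We now argue as in the Brezis--Browder principle \cite{BrBr}. Start from $C_1=\emptyset$. Choose an admissible $C_{n+1}\supseteq C_n$ for which $\bdl(\x/C_{n+1})$ is within $1/n$ of the infimum over all admissible supersets of $C_n$. The union $C$ is admissible, and
\begin{equation}\label{e:max}
\text{no admissible $C'\supseteq C$ has $\bdl(\x/C')<\bdl(\x/C)$.}
\end{equation}

Apply Lemma~\ref{l:wgp} to $z=\x$ and to each $\hat x_j$ with $j\in Q$ in turn, adding the resulting flats $H_j$ to $C$. This does not change the dimension of any subtuple of $\x$. So $C$ remains admissible and \eqref{e:max} persists. Let $\eta>0$ be a gap valid for all four flats.

\medskip\noindent\textbf{Step 2: every support in $\calS_0$ is the support of a motion over $C$.}
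First let $S\in M$. We have $\bdl(\x/x_Q)=\bdl(x_{-S}/x_Q)+\bdl(\x/x_{-S})$. Adding $C$ to the base leaves the left side unchanged, so it leaves both terms on the right unchanged. Hence $S$ is still large over $C$. It is still minimal, so Lemma~\ref{l:exist}(ii) applies.

Now let $E\subseteq Q$ be a pair, and put $E':=Q\setminus E$. Consider the sets $W$ consisting of $E'$ and one vertex from each member of $M$. These are the only transversals of $\calS_0\setminus\{E\}$ of size $c-1$. Since $\Psi(C)>0$, each such $W$ has $\bdl(x_W/C)<\bdl(\x/C)$. So for each $W$, some motion over $C$ avoids $W$.

Adjoin these new motions to $\calS_0\setminus\{E\}$, keeping one for each support. The resulting family has transversal number $c$. It therefore contains a critical family $\calS_1$, with associated $4$-element set $Q_1$.

Suppose $Q_1\cap E'=\emptyset$. Some $a\in E'$ lies on the skew triangle $\{a,b,b'\}$ of $\calS_0$. By Lemma~\ref{l:solitary}(ii) and \eqref{e:conflict}, each skew edge of $\calS_1$ meets both $\{a,b\}$ and $\{a,b'\}$. It avoids $a$, so it equals $\{b,b'\}$. This is impossible, because $\calS_1$ has three skew edges.

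So $Q_1$ meets $E'$. Every member of $\calS_1$ which meets $E'$ is a pair in $Q$, and hence $Q_1=Q$. Thus $E$ is a support in $\calS_1$, and it must belong to one of the new motions.

We have obtained a family $\calS$ of motions over $C$ with the same supports as $\calS_0$. It is critical, so \S\ref{s:critical} applies to it. For $j\in Q$, the vertex $x_j$ moves over $C$, and hence $\dim H_j\geq1$.

\medskip\noindent\textbf{Step 3: the flats $H_j$.}
For $j\in Q$ and $v\ne j$, say that $v$ \emph{cuts} $j$ if $H_j\not\subseteq h(x_v)$. If $v$ does not cut $j$, then $H_j\subseteq h(y)$ for every realisation $y$ of $\tp(x_v/C)$. In that case every such $y$ is at distance $1$ from every realisation of $\tp(x_j/C)$.

\smallskip
\emph{Claim 1. Each $j\in Q$ is cut by the three other vertices of $Q$.}

Suppose $v\in Q\setminus\{j\}$ does not cut $j$, and consider the motion $\{j,v\}\in\calS$. By \eqref{e:four}, $\ip{\Delta_j^1}{\Delta_v^1}=0$, so this motion is skew. By \eqref{e:curv} and Lemma~\ref{l:solitary}(i), both $j$ and $v$ are solitary in it.

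Let $w$ be the third vertex of the skew triangle. By \eqref{e:conflict}, $w$ is solitary in neither $\{v,w\}$ nor $\{j,w\}$. So $v$ is solitary in $\{v,w\}$, and $j$ is solitary in $\{j,w\}$. This contradicts \eqref{e:conflict}, and proves the claim.

\smallskip
\emph{Claim 2. Let $\alpha_j$ be the number of pairs in $M$ both of whose vertices cut $j$. Then $\dim H_j\le7+3\alpha_j$.}

Let $b:=c-3-\alpha_j$. We have $d+1=3c-2$, so we must show that $H_j$ has codimension at least $3b$. Assume $b\geq1$. There are $b$ pairs $\{q,q'\}\in M$ in which the vertex $q$ does not cut $j$. Let $Y$ be the set of all realisations of the types $\tp(x_q/C)$, for these $b$ vertices $q$. Then $H_j\subseteq h(y)$ for all $y\in Y$, and $h(y)$ has normal vector $(-2y,1)$. So it suffices to show that the affine span of $Y$ has dimension at least $3b-1$.

Fix one of these vertices, $q_0$. The direction space of the affine span of $Y$ contains unit vectors with standard parts
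\[\st(x_q-x_{q_0})\ \ (q\ne q_0),\qquad \nu_q,\qquad \mu_q,\]
where $\nu_q$ and $\mu_q$ refer to the motion $\{q,q'\}$. We check that these $3b-1$ real vectors are linearly independent.

The $\nu_q$ are orthonormal in $N$, and the remaining vectors lie in $L$ by \eqref{e:muL}. The edge vectors $\st(x_q-x_{q_0})$ are independent. Let $\phi_q$ denote the inner product with $\st(x_{q'}-x_j)$. It vanishes on these edge vectors, because disjoint edges of a regular simplex are orthogonal. By \eqref{e:curv}, it also vanishes on $\mu_{p}$ for each chosen vertex $p\ne q$.

Finally, suppose $\phi_q(\mu_q)=0$. Then \eqref{e:curv} and Lemma~\ref{l:solitary}(i) show that $q$ is solitary in $\{q,q'\}$. This pair is disjoint from the skew triangle, so \eqref{e:conflict} fails. Hence $\phi_q(\mu_q)\neq0$, and the claim follows.

\medskip\noindent\textbf{Step 4: cutting.}
Put $\rho_j:=3+2\alpha_j$. By Claim~2, $\rho_j\ge\lfloor\dim H_j/2\rfloor$. For a small real $\theta>0$, set
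\[t_j:=\frac{\theta}{\rho_j-1},\qquad t:=\sum_{j\in Q}t_j.\]
Then $\sum_j\rho_jt_j=4\theta+t$ and $\sum_j\alpha_jt_j=2\theta-t$. We take $\theta$ so small that $4\theta+t<\eta$.

Apply Proposition~\ref{p:cut} successively to each $j\in Q$, with parameters $\rho_j$ and $t_j$. Its gap hypothesis holds at each stage, since the total dimension removed is less than $\eta$. Let $C'\supseteq C$ be the resulting base. Passing from $C$ to $C'$ has the following effects.
\begin{itemize}
\item $\bdl(\x/Cx_Q)$ is unchanged.
\item $\bdl(\x/C)$ decreases by exactly $4\theta+t$.
\item For each $j\in Q$, by Claim~1, $\bdl(x_j/C)$ decreases by at least $\rho_jt_j+(t-t_j)=\theta+t$.
\item The sum over $M$ in the definition of $\Psi$ decreases by at least $\sum_j\alpha_jt_j=2\theta-t$.
\end{itemize}
Therefore
\[\Psi(C')-\Psi(C)\ge-(4\theta+t)+2(\theta+t)+(2\theta-t)=0.\]
So $C'$ is admissible, contradicting \eqref{e:max}.
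\end{proof}

\section{Cliques in diameter graphs}\label{s:concl}
\subsection{Constructions}
Both examples are variants of the Lenz construction. Adding points inside the convex hull does not change the diameter, so it is enough to use at most $n$ points.

\begin{example}\label{x:lenz}
Let $k\le d$ and $s:=\min(k,d-k)$. Take orthonormal vectors $f_1,\dots,f_k,g_1,\dots,g_s$. For each $j\le s$, place $\lfloor n/k\rfloor$ points on the arc
\[\{(f_j\cos\phi+g_j\sin\phi)/\sqrt2:0\le\phi\le\pi/2\}.\]
Add the points $f_j/\sqrt2$ for $s<j\le k$. This set has diameter $1$ and spans $\Omega_d(n^s)$ cliques.
\end{example}

\begin{example}\label{x:pairs}
Let $c\geq1$ and $k\ge2c-1$. Take a regular unit simplex $x_1,\dots,x_k$ in $\R^d$, and an orthonormal basis $g_1,\dots,g_c$ of its normal space.

For $i<c$, let $\Gamma_i$ be the circle with diameter $x_{2i-1}x_{2i}$ whose plane is parallel to $g_i$. Let $\Gamma_c$ be the circle through $x_k$, centred at the centroid of the opposite facet, whose plane is parallel to $g_c$.

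These $c$ planes are pairwise orthogonal. The codimension $2$ axis of each circle contains the other circles and all the vertices not on that circle. So rotating about one axis fixes everything else. It follows that points on different circles are at distance $1$ from each other and from the remaining vertices.

Take $\Omega_d(n)$ antipodal pairs on each $\Gamma_i$ with $i<c$, take $\Omega_d(n)$ points on a short arc of $\Gamma_c$, and keep the remaining vertices. This set has diameter $1$ and spans $\Omega_d(n^c)$ cliques.
\end{example}

\subsection{Finitary consequences}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The condition $3k>2d$ is equivalent to $k\ge2c-1$. So the examples give the lower bounds; the case $c=0$ is trivial. The upper bound $n^k$ is also trivial.

Suppose that a bound $O(n^e)$ fails, where $0\le e\leq k$ is an integer. Scale a sequence of counterexamples to diameter $1$ and take their ultraproduct $P$. The set $F$ of cliques then has $|F|/\xi^e$ infinite.

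Consider a formula witnessing $\x\in\acl(x_W)$, where $|W|\le e$. It holds for only $O(\xi^e)$ cliques. There are countably many such formulas, so by saturation some clique $\x$ satisfies none of them. By Lemma~\ref{l:exist}(i), this clique has a family of motions with $\tau>e$.

For $e=c$, this contradicts Proposition~\ref{p:tau}. For $e=c-1$ and $k\le2c-2$, it produces a critical family, and Theorem~\ref{t:class} shows that $(d,k)$ is a boundary pair. This proves (i).

If the upper bound in (ii) fails for some $\epsilon>0$, we obtain in the same way a set $P$ with $\bdl(F)\ge c-1+\epsilon$. A clique with $\bdl(\x)=\bdl(F)$ then contradicts Theorem~\ref{t:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Scale so that the $r$-th largest distance is $1$, and define cliques and motions as before. In the ultraproduct, $P$ has at most $r$ distinct distances $\geq1$. The arguments just given for $e=c$ and $e=c-1$ use only \S\S\ref{s:motions}--\ref{s:critical}. So it is enough to re-index finitely many given motions of $\x$ in such a way that \eqref{e:star} holds.

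First, a sphere which contains infinitely many terms of an indiscernible sequence $(p^t)$ contains all of them. Indeed, the dimension of the affine span of $m$ of the points $\hat p^{\,t}$ depends only on $m$. So any infinitely many of them span the same flat as the whole sequence.

Now let $(\x^t)$ be a motion, and let $\y$ be a clique with $|y_l-x_j|\le1$ for all $j\ne l$. Suppose that $|y_l-x_j^t|>1$ for infinitely many $t$. This distance then takes one value infinitely often. So it takes that value for all $t$, including $t=0$, which is a contradiction. Hence all but finitely many $\x^t$ satisfy \eqref{e:star} together with $\y$.

Starting from $\x$, we can therefore choose, one at a time, two terms of negative index and two terms of positive index from each motion, so that \eqref{e:star} holds for all the chosen cliques. Re-index each motion by an order automorphism of $\Q$ which fixes $0$ and sends the chosen indices to $\pm1,\pm2$.
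\end{proof}

Our proofs give no explicit constants, and we have not been able to remove the $\epsilon$ for boundary pairs.

\begin{question}
Is $\DIAM(6,4,n)=O(n^2)$? Can the family described in Theorem~\ref{t:class} actually occur?
\end{question}

\appendix
\section{Cuttings of an intersection of half-spaces}\label{s:cut}
A hyperplane \emph{crosses} a set if it meets the set without containing it. The following fact is the linear form of the cutting theorem used for diameter graphs in \cite[\S2]{FK}. We recall the standard argument.

\begin{fact}\label{f:cut}
Let $\mathcal H_1,\dots,\mathcal H_p$ be finite multisets of closed half-spaces in $\R^D$. Let $X$ be a finite set contained in all of these half-spaces, and let $R\ge2$. Then $X$ is covered by $O_{D,p}((R\log R)^{\lfloor D/2\rfloor})$ disjoint relatively open simplices such that, for every $i$, each simplex is crossed by the boundaries of at most $|\mathcal H_i|/R$ members of $\mathcal H_i$.
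\end{fact}
\begin{proof}
By the $\epsilon$-net theorem \cite{HW}, each $\mathcal H_i$ has a subset of size $O(R\log R)$ with the following property: any relatively open simplex crossed by more than $|\mathcal H_i|/R$ of the boundaries is crossed by a boundary from the subset.

Intersect all the chosen half-spaces with a cube containing $X$. By the Upper Bound Theorem, the resulting polytope has a triangulation with $O((R\log R)^{\lfloor D/2\rfloor})$ simplices. No chosen boundary crosses the relative interior of any of them.
\end{proof}

We translate this into a statement about types, using the notation $\hat x$ and $h(y)$ of \S\ref{s:boundary}.

\begin{proposition}\label{p:cut}
Let $P$ have diameter $1$, and let $\x$ be a clique. Let $H\ni\hat x_j$ be a flat of positive dimension, defined over $C$. Let $t>0$ and $\rho\ge\max(1,\lfloor\dim H/2\rfloor)$ be real. Suppose that
\[\bdl(x_j/CF)<\bdl(x_j/C)-\rho t\]
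for every flat $F\ni\hat x_j$ with $\dim F<\dim H$. Then there is $C'\supseteq C$ such that:
\begin{enumerate}[(i)]
\item $\bdl(x_j/C')=\bdl(x_j/C)-\rho t$ and $\bdl(\x/C'x_j)=\bdl(\x/Cx_j)$;
\item $\bdl(x_v/C')\le\bdl(x_v/C)-t$ for every $v\ne j$ with $H\not\subseteq h(x_v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Taking $F=\{\hat x_j\}$ shows that $\bdl(x_j/C)>\rho t$.

Choose an internal set $Z$ of realisations of $\tp(\x/C)$ with $\bdl(Z)=\bdl(\x/C)$. Let $X_v$ be its $v$-th projection, so that $\bdl(X_v)\le\bdl(x_v/C)$.

For each $v$ as in (ii) and each $y\in X_v$, the hyperplane $h(y)$ meets $H$ in a hyperplane of $H$. Since $P$ has diameter $1$, the lift of $X_j$ lies on one side of it. Apply Fact~\ref{f:cut} internally in $H$ to these families of half-spaces, with $R=\lceil\xi^t\rceil$. The set of simplices obtained has $\bdl\le\rho t$.

Divide the points of $X_j$ lying over each simplex into as few pieces as possible of size at most $\lceil|X_j|\xi^{-\rho t}\rceil$. The set of all pieces also has $\bdl\le\rho t$.

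Let $C_1$ consist of $C$, the set $Z$, the set of simplices and the set of pieces. By Fact~\ref{f:delta}(iii), after conjugating these objects over $C$ we may assume that $\x\in Z$ and $\bdl(\x/C_1)=\bdl(\x/C)$. Obtain $C'$ by adding to $C_1$ the piece containing $x_j$ and the simplex $\sigma$ containing $\hat x_j$.

These last two parameters are definable from $x_j$ over $C_1$, and together they have dimension at most $\rho t$ over $C_1$. The piece has cardinality at most $\lceil|X_j|\xi^{-\rho t}\rceil$. This gives (i).

Let $F$ be the affine span of $\sigma$. Then $\bdl(x_j/CF)\ge\bdl(x_j/C')=\bdl(x_j/C)-\rho t$, so $F=H$ by hypothesis. For $v$ as in (ii), the hyperplane $h(x_v)$ contains $\hat x_j\in\sigma$ but does not contain $H$. So it crosses $\sigma$. Hence $x_v$ lies in a $C'$-definable set of size at most $|X_v|/R$, which gives (ii).
\end{proof}

\end{document}
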